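# UV completions of the Ising CFT and its ADET relatives: a complete list of massless $S$-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the right–left $S$-matrices that complete a diagonal massless theory of type $A$, $D$, $E$ or $T$ in the UV. Any finite set of CDD zeros is allowed, and parity is not assumed. We prove that the thermodynamic Bethe ansatz is solvable at all scales if and only if one number $\lambda$, built from the integrated kernel, is at most $2$. Besides the minimal and diagonal flows and one-parameter saturated families, there are exactly four exceptional flows. One is the golden $E_8$ flow. The other three are new and belong to $D_6$ ($c_{\rm UV}=3$), $E_6$ ($15/7$) and $A_5$ ($35/4$). The Ising CFT has one more completion up to reflection, with $c_{\rm UV}=11/5$, in which $E_8$ particles scatter off a Majorana fermion.

## I. Introduction

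The two-dimensional Ising conformal field theory (CFT) is the simplest place to ask which integrable flows can end at a given infrared (IR) fixed point. Ahn and LeClair turned this question into a scattering problem [1]. The CFT is described by massless right (R) and left (L) movers. Higher $T\bar T$ deformations [2] couple them through CDD factors, and the thermodynamic Bethe ansatz (TBA) decides whether an ultraviolet (UV) limit exists.

The Ising CFT has two diagonal descriptions. The Majorana one leads to $c_{\rm UV}=7/10$ [3] and $3/2$ [4]. For the $E_8$ one [5], Ahn and Kim found four completions, among them a golden flow with $c_{\rm UV}=25/14$ [6]. For $A_n$ [7] and $D_n$ [8], only the minimal, diagonal and saturated flows were reported to exist. For the tadpoles $T_n$, bootstrap solutions were constructed in [9], and a proof of their UV classification was left open.

These bootstrap studies place all zeros at multiples of $i\pi/h$, where $h$ is the Coxeter number, and use the same spectrum for both chiralities. They test UV completeness by an entrywise bound on the kernel or through the plateau equations.

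Here we (i) solve the bootstrap for arbitrary zeros; (ii) prove a necessary and sufficient condition for UV completeness from the full integral equations; (iii) list the completions for every ADET diagram and prove their central charges; and (iv) settle the Ising problem for all pairings of its two descriptions. The $A_5$ and $D_6$ flows correct the lists of [7] and [8]. Throughout, *UV complete* means that the ground-state TBA has a solution at every radius and that its scaling function has a finite UV limit.

## II. All solutions of the bootstrap

Let $G$ be the adjacency matrix of $A_n$, $D_n$, $E_n$ or $T_n=A_{2n}/\mathbb Z_2$, with rank $r$ and Coxeter number $h$ ($h=2n+1$ for $T_n$). The masses obey $Gm=2\cos(\pi/h)\,m$, and the lightest is $m_1=1$. Put $C=2-G$ and $M=C^{-1}$, and write $e_a$ for the unit vectors. These data describe the R particles. The L particles have primed data $G',r',h',\dots$, which may be different.

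We call R–L amplitudes $S_{ab}(\theta)$ *admissible* if they are rational in $e^\theta$, unimodular for real $\theta$, and free of poles in $0<{\rm Im}\,\theta<\pi$. Constant phases do not enter the TBA, and we fix them by $S_{ab}(-\infty)=1$. The bootstrap equations are

$$S_{ab}(\theta+\tfrac{i\pi}{h})\,S_{ab}(\theta-\tfrac{i\pi}{h})=\prod_c S_{cb}(\theta)^{G_{ac}},\tag{1a}$$

$$S_{ab}(\theta+\tfrac{i\pi}{h'})\,S_{ab}(\theta-\tfrac{i\pi}{h'})=\prod_c S_{ac}(\theta)^{G'_{bc}}.\tag{1b}$$

This is the standard local form of fusing and crossing [13,14]. In Dorey's description, both forms express linear relations among roots, and either set generates all such relations. The tadpoles follow by folding. We solve (1) in three steps.

*(1) The elementary amplitude.* Define $V_0=0$, $V_1=1$ and $V_{p+1}+V_{p-1}=GV_p$ for $p\in\mathbb Z$. It is well known that $V_1,\dots,V_{h-1}$ have non-negative entries, that $V_h=0$, and that $V_{h-1}=P$ is charge conjugation [15]. Hence $V_{-p}=-V_p$ and $V_{p+h}=-PV_p$. The minimal amplitude of [6–9] is

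$$S^{\min}_{ab}(\theta)=\prod_{p=1}^{h-1}\left(\frac{1-e^{\theta-i\pi p/h}}{1-e^{\theta+i\pi p/h}}\right)^{(V_p)_{ab}}.\tag{2}$$

Its order of vanishing at $\theta=i\pi p/h$ is $V_p$ for every integer $p$.

*(2) Factorization of a general amplitude.*

**Theorem 1.** *The admissible solutions of (1a) are exactly the finite products*

$$S_{ab}(\theta)=\prod_{\zeta}\prod_c S^{\min}_{ac}(\theta-\zeta)^{N(\zeta)_{cb}},\qquad |{\rm Im}\,\zeta|<\frac\pi h,\tag{3}$$

*where $N(\zeta)=N(\bar\zeta)$ are non-negative integer $r\times r'$ matrices. These matrices are determined by $S$.*

*Proof.* An admissible amplitude is fixed by the matrix $n(z)$ of its orders of vanishing at $\theta=z$. Unimodularity gives $n(\bar z)=-n(z)$, and (1a) is equivalent to

$$n(z+i\pi/h)+n(z-i\pi/h)=G\,n(z).\tag{4}$$

The orders of (3) satisfy (4). Its zeros lie inside the physical strip modulo $2\pi i$, and its poles lie at the conjugate points. So (3) is an admissible solution. At a point with $0<{\rm Im}\,z\le\pi/h$ only the factor $p=1$ contributes, so the order there is $N(z-i\pi/h)$. This proves uniqueness.

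Conversely, given an admissible solution, set

$$N(\zeta)=n\big({\rm Re}\,\zeta+i\pi/h-i|{\rm Im}\,\zeta|\big)\ge0 .$$

The resulting product has the same orders as $S$ for $0<{\rm Im}\,z\le\pi/h$, and by reflection for $|{\rm Im}\,z|\le\pi/h$. By (4) the orders agree everywhere. ∎

*(3) The second chirality.* If $G'=G$, comparison with (4) turns (1b) into $Gn(z)=n(z)G$. This is equivalent to

$$G\,N(\zeta)=N(\zeta)\,G\quad\text{for all }\zeta.\tag{5}$$

If $G'=A_1$, which is the Majorana fermion, (1b) reads $n(z+i\pi)=-n(z)$. This is equivalent to $PN(\zeta)=N(\zeta)$, which is automatic for $E_8$.

## III. TBA and the $Y$-system

### A. The universal kernel and a sharp UV criterion

Let $s(\theta)=h/(4\pi\cosh\frac{h\theta}2)$, with Fourier transform $1/(2\cosh\frac{\pi\omega}h)$. The R–R scattering enters the TBA through the convolution operator $A=(1-sG)^{-1}$ [14,16]. The kernel of $A-1$ is non-negative.

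The R–L kernel is $\Psi_{ab}=(2\pi i)^{-1}\partial_\theta\log S_{ab}$, and $0\le\Psi_{ab}\le{\rm const}\cdot e^{-|\theta|}$. The $p$-th factor of (2) contributes $\sinh\pi\omega(1-\frac ph)/\sinh\pi\omega$ to the Fourier transform. The recursion for $V_p$ telescopes the sum over $p$ to $(2\cosh\frac{\pi\omega}h-G)^{-1}$, as in [6,8]. Theorem 1 therefore gives

$$\Psi=A\star K,\qquad K(\theta)=\sum_\zeta N(\zeta)\,s(\theta-\zeta)\ \ge 0 .\tag{6}$$

Positivity holds because ${\rm Re}\,s(\theta-\zeta)>0$ for $|{\rm Im}\,\zeta|<\pi/h$. Applying Theorem 1 to the L index gives $\Psi(-\theta)^{\sf T}=A'\star K'$ with $K'\ge0$.

On the set of all $r+r'$ nodes define

$$\mathbf Q=\begin{pmatrix}sG&0\\0&s'G'\end{pmatrix},\qquad \mathbf K=\begin{pmatrix}0&K\\K'&0\end{pmatrix},\qquad \mathbf A=(1-\mathbf Q)^{-1}.$$

The operators $\mathbf A$ and $\mathbf{AK}$ are symmetric. With $L=\log(1+e^{-\epsilon})$ and $\mathcal L=\log(1+e^{\epsilon})$, the TBA of [1] at radius $R$ is the case $t=1$ of

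$$\mathcal L=\nu+\mathbf A(1-t\mathbf K)L,\qquad \nu=\tfrac R2\,(m\,e^{\theta},\ m'e^{-\theta}).\tag{7}$$

A *solution* is a real continuous $\epsilon$ with $\epsilon-\nu$ bounded. The scaling function is $(c_{\rm R}+c_{\rm L})/2$, where

$$c_{\rm R}=\frac6{\pi^2}\sum_{a\in{\rm R}}\int\nu_aL_a\,d\theta$$

and $c_{\rm L}$ is defined in the same way.

Let a subscript $0$ denote an integrated kernel. The plateau equations are

$$\mathcal L=\mathbf A_0(1-t\mathbf K_0)L .\tag{8}$$

Put $N=\sum_\zeta N(\zeta)$, so that $\hat k=\int\Psi=MN$. The two blocks of $2\mathbf K_0$ are $N$ and $N'=C'\hat k^{\sf T}$. Define

$$\lambda=\big(\text{spectral radius of }NN'\big)^{1/2}.\tag{9}$$

For $t\ge0$ and $t\lambda<2$, Eq. (8) has a unique solution (Sec. S1). For this solution let

$$\mathcal D(t)=\sum_i\ell(x_i),\qquad x_i=e^{-\mathcal L_i},$$

where $\ell$ is the Rogers dilogarithm normalized by $\ell(1)=1$. At $t=0$ the chiralities decouple, and $\mathcal D(0)=c_{\rm IR}+c'_{\rm IR}$. Set $\mathcal D=\mathcal D(1)$ if $\lambda<2$, and $\mathcal D=\lim_{t\uparrow1}\mathcal D(t)$ if $\lambda=2$.

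**Theorem 2.** *Take any pair $G,G'$ and any admissible solution of (1).*

*(a) If $\lambda>2$, there is $R_*>0$ such that the TBA has no solution for $R<R_*$.*

*(b) If $\lambda\le2$, the TBA has a solution for every $R>0$. It is unique for $\lambda<2$. For $\lambda=2$ there is a solution with pointwise smallest $L$, and we use that one. The function $c_{\rm R}(R)$ is non-increasing, with*

$$c_{\rm R}(\infty)=c_{\rm IR},\qquad c_{\rm R}(0^+)=\mathcal D-c'_{\rm IR}.$$

*The same holds for $c_{\rm L}$ with the chiralities exchanged.*

The proof is in Sec. S1 and does not assume that a plateau forms. Part (a) is the Hagedorn-type obstruction familiar from CDD deformations [1,17].

### B. The list of completions

Let $G'=G$. Then (5) gives $N'=N^{\sf T}$ and $Nm=N^{\sf T}m=\lambda m$. Four special matrices will appear. We call $(a,b)$ a *Fibonacci pair* if $Ne_a=e_b$ and $Ne_b=e_a+e_b$.

- **$E_8$**, with nodes in mass order: the Fibonacci pairs are $(1,2),(3,6),(4,7),(5,8)$. This is the matrix of [6].
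- **$D_6$**, with chain $1,2,3,4$ and spinors $\pm$ attached to $4$: the Fibonacci pairs are $(1,+),(-,3),(2,4)$.
- **$E_6$**, with chain $1,\dots,5$ and node $6$ attached to $3$: $Ne_1=Ne_5=e_6$, $Ne_2=Ne_4=e_3$, $Ne_3=e_2+e_4$ and $Ne_6=e_1+e_5$.
- **$A_5$**: $N=G^2-1$.

Each commutes with $G$, as one checks on the unit vectors.

**Theorem 3.** *Let $G'=G$. Up to a real shift of $\theta$ and relabelling by diagram automorphisms, the non-trivial UV-complete admissible amplitudes are exactly the following.*

1. *The amplitudes (3) with the single point $\zeta=0$, where $N$ is $1$, or $G$ (for $G\neq A_1$), or one of the four matrices above.*
2. *The saturated families*
$$S_{ab}(\theta)=S^{\min}_{ab}(\theta-\zeta)\,S^{\min}_{a\,\sigma(b)}(\theta+\zeta).\tag{10}$$
*Here either $\zeta$ is real and $\sigma$ is any diagram automorphism, or $\zeta$ is imaginary with $|\zeta|<\pi/h$ and $\sigma=1$.*

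The proof is in Sec. S2, and the results are collected in Table I. As combinatorial objects, the matrices with $\lambda<2$ belong to Stembridge's classification of commuting Cartan matrices [10], whose affine counterpart is [12]. Theorems 1 and 2 show that this combinatorics exhausts the scattering problem. For $A_1$, the family (10) is known [1,4]. For real $\zeta$, its TBA is of the staircase type studied in [18].

| completion | diagram | $\lambda$ | $k$ | $c_{\rm IR}$ | $c_{\rm UV}$ |
|---|---|---|---|---|---|
| minimal, $N=1$ | any | $1$ | $3$ | $\frac{2r}{h+2}$ | $\frac{6r}{h+3}-c_{\rm IR}$ |
| diagonal, $N=G$ | not $A_1$ | $2\cos\frac\pi h$ | $h$ | $\frac{2r}{h+2}$ | $r-c_{\rm IR}$ |
| saturated, Eq. (10) | any | $2$ | $\infty$ | $\frac{2r}{h+2}$ | $2r-c_{\rm IR}$ |
| exceptional [6] | $E_8$ | $2\cos\frac\pi5$ | $5$ | $1/2$ | $25/14$ |
| exceptional, new | $D_6$ | $2\cos\frac\pi5$ | $5$ | $1$ | $3$ |
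| exceptional, new | $E_6$ | $\sqrt2$ | $4$ | $6/7$ | $15/7$ |
| exceptional, new | $A_5$ | $2$ | $\infty$ | $5/4$ | $35/4$ |

*Table I. All completions with $G'=G$, where $\lambda=2\cos(\pi/k)$. For $T_n$ the entries are effective central charges.*

The lightest amplitudes of the new flows are

$$S_{11}=\frac{1+ie^\theta}{1-ie^\theta}\quad(D_6,\ A_5),\qquad S_{11}=\frac{\sinh\theta-i\sin\frac\pi3}{\sinh\theta+i\sin\frac\pi3}\quad(E_6).$$

The entrywise bound $\hat k\le2M$ used in [6] implies $\lambda\le2$, as one sees by applying it to $m$. The converse fails, since the $A_5$ flow has $\hat k_{13}=3/2$ and $2M_{13}=1$. This amplitude occurs in [7], where it was discarded because its plateau equations have no finite solution. Theorem 2 shows that its TBA is nevertheless solvable at every radius.

### C. UV central charges from exact periodicity

**Theorem 4.** *For the flows of Theorem 3, with $k$ as in Table I,*

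$$c_{\rm UV}=\frac{2rk}{h+k}-\frac{2r}{h+2}.\tag{11}$$

*For $k=\infty$ the first term is $2r$.*

For finite $k$ we use the constancy and tropical-limit method of [19]. The count of tropical steps that it needs is the subject of a conjecture of Chin, proved for Dynkin diagrams and for simply laced tensor products in [20]. Our exceptional graphs are not tensor products. We do the count along the Perron–Frobenius ray, where it reduces to a scalar recursion.

*Proof.* Put $\mathbf G=G\oplus G$ and $\mathbf N=2\mathbf K_0$. These symmetric matrices commute. They share the eigenvector $\mathbf m=(m,m)$, with eigenvalues $2\cos\frac\pi h$ and $2\cos\frac\pi k$. Equation (8) becomes

$$(2-\mathbf G)\mathcal L=(2-t\mathbf N)L.\tag{12}$$

*Finite $k$.* The components of $\mathbf N$ are Dynkin diagrams with Coxeter number $k$. Consider positive solutions of the $T$-system

$$X_i(u+1)X_i(u-1)=\prod_jX_j(u)^{\mathbf G_{ij}}+\prod_jX_j(u)^{\mathbf N_{ij}},\qquad u\in\mathbb Z.\tag{13}$$

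We use the following theorem of Galashin and Pylyavskyy [11]. Suppose two simple graphs have a common bipartition, share no edge, and have commuting adjacency matrices. Suppose also that their components are ADE diagrams with Coxeter numbers $h$ and $k$ respectively. Then their $T$-system has period $2(h+k)$. Applying this to the bipartite double cover of $(\mathbf G,\mathbf N)$ shows that every positive solution of (13) has this period.

Let $x_i(u)$ be the second monomial in (13) divided by the whole right side. Put $y=\log X$ and $(Ey)(u)=y(u+1)+y(u-1)$. Then

$$\mathcal L:=-\log x=(E-\mathbf N)y,\qquad L:=-\log(1-x)=(E-\mathbf G)y,$$

$$d\ell(x)=\tfrac3{\pi^2}\,(\mathcal L\,dL-L\,d\mathcal L).\tag{14}$$

On periodic sequences, $E-\mathbf N$ and $E-\mathbf G$ are symmetric and commute. So (14) sums to zero over all nodes and one period. The time average of $\sum_i\ell(x_i(u))$ is therefore independent of the initial data. The solution of (12) at $t=1$ gives a constant solution $y=(2-\mathbf G)^{-1}L$ of (13), so this average equals $\mathcal D$.

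Suppose $h\ne k$. Take $y(0)=-y(-1)=\xi\mathbf m$ and let $\xi\to\infty$. By induction $y(u)=\xi g(u)\mathbf m+O(1)$, where $g(0)=-g(-1)=1$ and

$$g(u+1)+g(u-1)=\max\{2\cos\tfrac\pi h\,g(u),\ 2\cos\tfrac\pi k\,g(u)\}.$$

Put $j=\max(h,k)$, $j'=\min(h,k)$ and $g_j(u)=\sin\frac{(2u+1)\pi}{2j}\big/\sin\frac{\pi}{2j}$. The solution is

$$g(u)=g_j(u)\quad(-1\le u\le j),\qquad g(j+u)=-g_{j'}(u)\quad(-1\le u\le j').$$

It has period $h+k$. It is positive for $j$ steps, during which the graph with Coxeter number $j$ dominates (13). It is negative for $j'$ steps, during which the other graph dominates. Thus $x_i(u)\to1$ for $k$ of every $h+k$ steps, and $x_i(u)\to0$ for the rest. Hence $\mathcal D=2rk/(h+k)$.

In our list, $h=k$ occurs only for $N=\sigma G$. Then $\mathbf G$ and $\mathbf N$ have equal row sums, so $x_i=1/2$ solves (12) and gives the same formula. The same reasoning with $\mathbf N=0$ and $k=2$ recovers the known value $c_{\rm IR}=2r/(h+2)$.

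*Infinite $k$.* As $t\uparrow1$, $\mathcal L$ decreases to a limit $\bar{\mathcal L}\ge0$ (Sec. S1), so the left side of (12) stays bounded. If $L_i\to\infty$, then $L_j\to\infty$ for every $\mathbf N$-neighbour $j$ of $i$. The nodes where $L$ stays bounded therefore form a union $J$ of components of $\mathbf N$, and $\bar{\mathcal L}$ vanishes outside $J$.

Let $\mathbf m_J$ be the restriction of $\mathbf m$ to $J$. It satisfies $\mathbf N\mathbf m_J=2\mathbf m_J$. Pairing it with (12) and letting $t\uparrow1$ gives

$$0=\mathbf m_J\cdot(2-\mathbf G)\bar{\mathcal L}\ \ge\ (2-2\cos\tfrac\pi h)\,\mathbf m\cdot\bar{\mathcal L}.$$

So $\bar{\mathcal L}=0$ and $\mathcal D=2r$. In both cases Theorem 2 gives (11). ∎

In particular, the golden value $25/14$, obtained in [6] from numerical plateau values, is exact.

### D. A mixed $E_8$–Majorana flow to the Ising CFT

The two chiral halves of a CFT are independent, so they need not be described by the same particles. Take $G=E_8$ and $G'=A_1$. Both halves have central charge $1/2$.

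Now $N$ is a column of non-negative integers, $N'=2N^{\sf T}M$, and $\lambda^2=2N^{\sf T}MN$. All entries of $M$ are positive, $M_{11}=2$, and $M_{aa}\ge4$ for $a\neq1$. The only non-zero column with $\lambda\le2$ is thus $N=e_1$, and it has $\lambda=2$.

Up to a shift of $\theta$, the amplitudes between the eight R particles and the L fermion are therefore $S_a=S^{\min}_{a1}$. With $[p]=\frac{\sinh\theta-i\sin(\pi p/30)}{\sinh\theta+i\sin(\pi p/30)}$, they form the first row of the minimal table in [6]:

$$\begin{aligned}
S_1&=[1][11], & S_2&=[7][13],\\
S_3&=[2][10][12], & S_4&=[6][10][14],\\
S_5&=[3][9][11][13], & S_6&=[6][8][12][14],\\
S_7&=[4][8][10][12][14], & S_8&=[5][7][9][11][13][15].
\end{aligned}\tag{15}$$

Let $f$ label the fermion. The plateau equations are

$$C\mathcal L^{\rm R}=2L^{\rm R}-t\,L_f\,e_1,\qquad \mathcal L_f=L_f-t\,(ML^{\rm R})_1 .$$

As $t\uparrow1$ all the $\mathcal L$ stay bounded. By the first equation, so do $2L_1-tL_f$ and $L_a$ for $a=2,\dots,8$. Using $M_{11}=2$, the two equations combine into

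$$\mathcal L_1+2\mathcal L_f=2(1-t)\big[(ML^{\rm R})_1+L_f\big].$$

If $L_f$ stayed bounded, the right side would tend to zero. This would force $\mathcal L_f\to0$ and hence $L_f\to\infty$, a contradiction. So $L_f$ and $L_1$ both diverge, and each contributes $1$ to $\mathcal D$.

Deleting node $1$ from $E_8$ leaves $E_7$. In the limit the other seven nodes solve the decoupled $E_7$ plateau equations, and they contribute $7/10$. For both chiralities,

$$c_{\rm UV}=2+\frac7{10}-\frac12=\frac{11}5 .\tag{16}$$

Together with Theorems 3 and 4, this proves:

**Theorem 5.** *Describe each chirality of the Ising CFT by either the Majorana or the $E_8$ spectrum. Up to scale and reflection, the non-trivial admissible UV completions are:*

| spectra | isolated flows, $c_{\rm UV}$ | family (10), $c_{\rm UV}$ |
|---|---|---|
| Majorana–Majorana | $7/10$ | $3/2$ |
| $E_8$–$E_8$ | $21/22,\ 25/14,\ 15/2$ | $31/2$ |
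| $E_8$–Majorana | $11/5$ | none |

## IV. Discussion

The bootstrap reduces every admissible R–L amplitude to shifted copies of the minimal one, and UV completeness reduces to $\lambda\le2$. Three of the four $E_8$ solutions of [6] are rigid, while the fourth lies in a continuous family. The golden flow has a $D_6$ partner that ends at $c=1$. The tadpoles have no exceptional flow, which answers the classification question of [9].

We have not identified the UV CFTs of the new flows. For $\lambda<2$, the associated $Y$-system has period $2\pi i(h+k)/h$ by [11]. Reading this period as in [6] suggests $\Delta_{\rm rel}=2/3$ for $D_6$ and $1/2$ for $E_6$, but that step is an interpretation and is not proved here. Amplitudes with infinitely many zeros and non-diagonal scattering lie outside our classification.

---

## Supplemental Material

### S1. Proof of the UV criterion

Contraction arguments for TBA equations appear in [21], and the dilogarithm manipulation in Step 3 is the classical one [22]. We use a weighted $L^1$ norm in which the contraction holds on the whole range $t\lambda<2$.

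Allow $\nu=(\alpha\,m\,e^\theta,\ \beta\,m'e^{-\theta})$ with $\alpha,\beta\ge0$. For $\eta=\epsilon-\nu$, Eq. (7) is equivalent to

$$\eta=\mathbf Q(\eta+L)-t\mathbf KL .\tag{S1}$$

We have $(1-\mathbf Q)\nu\ge0$. Indeed, $s\star e^{\pm\theta}=e^{\pm\theta}/(2\cos\frac\pi h)$ for $h>2$, and $G=0$ for $h=2$.

**Step 1: contraction for $t\lambda<2$.** The matrix $\mathbf K_0$ has spectral radius $\lambda/2$. Let $\mathbf 1$ be the vector of ones, and set $v=(1-t\mathbf K_0)^{-1}\mathbf 1>0$ and $w=\mathbf A_0v>0$. Since $\mathbf Q_0$ and $\mathbf A_0\mathbf K_0$ are symmetric,

$$\mathbf Q_0^{\sf T}w=w-v<w,\qquad t\mathbf K_0^{\sf T}w=w-\mathbf A_0\mathbf 1<w .$$

The kernels are non-negative and decay exponentially. For small $\kappa>0$, both $\mathbf Q$ and $t\mathbf K$ therefore have operator norm at most some $q<1$ with respect to

$$\|f\|=\sum_iw_i\int|f_i|\,e^{-\kappa|\theta|}d\theta .$$

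If $\epsilon$ changes by $\delta$, then $\mathcal L$ changes by $\rho\delta$ and $-L$ by $(1-\rho)\delta$, where $0\le\rho_i(\theta)\le1$. At fixed $\nu$, the right side of (S1) thus changes by at most

$$q\|\rho\delta\|+q\|(1-\rho)\delta\|=q\|\delta\|.$$

So (S1) has a unique solution of finite norm. For $\nu=0$, uniqueness and translation invariance make it constant. This is the unique solution $L^*(t)$ of (8).

**Step 2: comparison.** Let $\tilde\epsilon$ solve (S1) with $\tilde\alpha\le\alpha$, $\tilde\beta\le\beta$, $\tilde t\ge t$ and $\|\tilde\eta\|<\infty$. Put $\delta=\tilde\epsilon-\epsilon$. Write (S1) as $\epsilon=(1-\mathbf Q)\nu+\mathbf Q\mathcal L-t\mathbf KL$ and subtract. The positive part of $\delta$ obeys

$$\delta_+\le\mathbf Q(\rho\delta_+)+t\mathbf K\big((1-\rho)\delta_+\big).$$

Also $\delta_+\le|\tilde\eta-\eta|$ has finite norm. Hence $\|\delta_+\|\le q\|\delta_+\|$, which gives $\tilde L\ge L$.

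In particular $L\le L^*(t)$. Then $\eta=(\mathbf A-1)L-t\mathbf{AK}L$ is smooth, and it and its derivative are bounded uniformly in $\alpha,\beta$. The fixed point is therefore a solution in our sense. Moreover $L$ increases with $t$ and decreases with $\alpha$ and $\beta$.

**Step 3: the limits for $t\lambda<2$.** Translating $\theta$ by $z$ replaces $(\alpha,\beta)$ by $(\alpha e^z,\beta e^{-z})$. We may thus compute $c_{\rm R}$ at $\alpha=1$, $\beta=R^2/4$. By Step 2 it is non-increasing in $R$.

As $R\downarrow0$, $L$ increases to a bounded limit, which is the solution with $(\alpha,\beta)=(1,0)$. By monotone convergence, $c_{\rm R}$ tends to its value on this solution.

For $z>0$ the translate of this solution has parameters $(e^z,0)$. So every $L_i$ is non-increasing in $\theta$, and $\dot L=\partial_\theta L$ is integrable. The limits at $\pm\infty$ exist and solve constant equations. At $-\infty$ the limit is $L^*(t)$. At $+\infty$ the R components vanish and the L components solve (8) with $t=0$.

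The operator $\mathcal A=\mathbf A(1-t\mathbf K)$ is symmetric, $L$ is bounded and $\dot L$ is integrable. Fubini's theorem gives $\int L\cdot\mathcal A\dot L=\int\dot L\cdot\mathcal AL$. Therefore

$$\int(L\cdot\dot{\mathcal L}-\mathcal L\cdot\dot L)=\int(L\cdot\dot\nu-\nu\cdot\dot L)=2\int\nu\cdot L .$$

By (14), this says $c_{\rm R}(0^+)=\mathcal D(t)-c'_{\rm IR}$. For $t=0$, $c_{\rm R}$ does not depend on $R$, so it equals $c_{\rm IR}$.

As $R\to\infty$, the uniform bound on $\eta$ gives $L^{\rm L}\to0$ pointwise. So $L^{\rm R}$ decreases to the $t=0$ solution, and $c_{\rm R}\to c_{\rm IR}$. This proves (b) for $\lambda<2$.

**Step 4: $\lambda=2$.** Fix $\alpha=\beta=R/2$ and let $t<1$. The constants below do not depend on $t$. Step 3 gives $c_{\rm R},c_{\rm L}\le r+r'$, which bounds $\int e^\theta L^{\rm R}$ and $\int e^{-\theta}L^{\rm L}$. Since $A-1\ge0$ and $\Psi\le{\rm const}\cdot e^\theta$,

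$$\epsilon^{\rm R}\ge-\Psi\star L^{\rm L}\ge-{\rm const}\cdot e^\theta .\tag{S2}$$

So $L^{\rm R}$ is bounded on $\theta\le0$, and its integral over $\theta\ge0$ is bounded. The mirror statements hold for $L^{\rm L}$. As $\Psi$ is both bounded and integrable, $\Psi\star L^{\rm L}$ is bounded on the whole line. The first inequality in (S2) and its mirror image then bound $L$ everywhere.

The increasing limit of $L$ as $t\uparrow1$ is thus a solution at $t=1$. By Step 2 it is the smallest one. Monotone convergence gives $c_{\rm R}(R)=\sup_{t<1}c_{\rm R}(R,t)$, which is non-increasing in $R$. Exchanging the suprema over $R$ and $t$ gives $c_{\rm R}(0^+)=\mathcal D-c'_{\rm IR}$. At $\alpha=1$, the solutions with $R\ge1$ are bounded by the one at $R=1$, so the IR limit follows as in Step 3.

**Step 5: $\lambda>2$.** Let $\mathbf K_\Lambda$ be the compression of $\mathbf K$ to $[-\Lambda,\Lambda]$, with spectral radius $\mu_\Lambda$. Its squared Hilbert–Schmidt norm is at most $2\Lambda B$, where $B=\sum_{ij}\int\mathbf K_{ij}^2$. We claim that $\mu_\Lambda>1$ for some $\Lambda$.

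Otherwise Lidskii's theorem and Weyl's inequality give ${\rm tr}\,\mathbf K_\Lambda^{2n}\le2\Lambda B$ for all $n\ge1$. Dividing by $2\Lambda$ and letting $\Lambda\to\infty$ yields

$$\int\frac{d\omega}{2\pi}\,{\rm tr}\,\hat{\mathbf K}(\omega)^{2n}\le B .$$

The matrix $\hat{\mathbf A}(\omega)$ is positive definite and $\hat{\mathbf A}\hat{\mathbf K}$ is Hermitian, so $\hat{\mathbf K}(\omega)$ has real eigenvalues. Near $\omega=0$ one of them is close to $\lambda/2>1$. The left side is then unbounded in $n$, which proves the claim.

Fix such a $\Lambda$ and write $\mu=\mu_\Lambda$. The Krein–Rutman theorem gives a non-zero $f\ge0$, supported in $[-\Lambda,\Lambda]$, with $\mathbf Kf\ge\mu f$. It follows that $\mathbf A(\mathbf K-1)f\ge(\mu-1)f$. Pair (7) at $t=1$ with $f$, and use $\max(L_i,\mathcal L_i)\ge\log2$:

$$\int f\cdot\nu\ \ge\ \int f\cdot\big[\mathcal L+(\mu-1)L\big]\ \ge\ \min(1,\mu-1)\,\log2\int f\cdot\mathbf 1 .$$

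The left side is proportional to $R$, and the right side is a positive constant. This proves (a). ∎

### S2. Integer matrices commuting with $G$

We prove Theorem 3. Let $N\neq0$ be a non-negative integer matrix commuting with $G$. The Perron eigenvalue of $G$ is simple, so $Nm=N^{\sf T}m=\lambda_Nm$, and

$$m\cdot Ne_a=\lambda_Nm_a .\tag{S3}$$

Taking $a=1$ gives $\lambda_N\ge1$. Assume $\lambda_N\le2$. Then either $Ne_1=e_b$ with $m_b=\lambda_N$, or $Ne_1=e_b+e_c$ with $m_b=m_c=1$.

We show that $N$ is $\sigma$, $\sigma G$ or $\sigma+\sigma'$ for diagram automorphisms $\sigma,\sigma'$, or else one of the four special matrices up to relabelling.

**Types $A$, $T$, $E$.** No eigenvector of $G$ vanishes at node $1$. For $A_n$ and $T_n$ this is immediate. For $E_n$, such a vector would vanish along the whole leg containing node $1$ and at the branch point. The other two legs, $A_1$ and $A_2$, would then share an eigenvalue, and they do not. So $e_1$ is cyclic for $G$, and $Ne_1$ determines $N$.

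The automorphisms act transitively on the lightest nodes. The choices $Ne_1=\sigma e_1$, $\sigma Ge_1$ and $(\sigma+\sigma')e_1$ give the three general forms. It remains to consider nodes $b$ with $m_b\le2$ that are neither lightest nor adjacent to a lightest node.

- For $A_n$ and $T_n$, such a node requires $h\ge6$ and has $m_b\ge1+2\cos\frac{2\pi}h$. Only the middle node of $A_5$ qualifies.
- For $E_6$ and $E_8$ there is one such node, of mass $\sqrt2$ and $2\cos\frac\pi5$ respectively.
- For $E_7$ there are two, of masses $2\cos\frac{5\pi}{18}\approx1.286$ and $2\cos\frac\pi9\approx1.879$.

The $A_5$, $E_6$ and $E_8$ cases give the special matrices. For $E_7$, apply (S3) to the node of mass $1.286$. It requires $1.653$ or $2.416$, respectively, to be a sum of masses. The sums below $2.6$ are $1$, $1.286$, $1.879$, $1.970$, $2$, $2.286$, $2.532$ and $2.571$. Both cases are excluded.

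**Type $D_4$.** The three ends have mass $1$ and the centre has mass $\sqrt3$. If $\lambda_N=\sqrt3$, then (S3) sends every end to the centre, so $N=G$. If $\lambda_N$ is $1$ or $2$, then $N$ multiplies the central vector by $\lambda_N$. It acts on the ends by a matrix with all row and column sums equal to $\lambda_N$. Such a matrix is a sum of $\lambda_N$ permutations.

**Type $D_n$, $n\ge5$.** Label the chain by $1,\dots,n-2$ and the spinors by $\pm$, and let $\sigma$ exchange the spinors. Chain nodes $b\ge3$ have $m_b>2$. The spinor mass $1/(2\sin\frac\pi h)$ is at most $2$ only for $n\le7$.

First let $Ne_1=Fe_1$ with $F=1$, $2$ or $G$. Then $N-F$ annihilates $e_1,\dots,e_{n-2}$ and $e_++e_-$. So $Ne_\pm=Fe_\pm\pm u$ for some vector $u$ with $Gu=0$. Non-negativity confines $u$ to the supports of $Fe_+$ and $Fe_-$. For $F=G$ this forces $u=0$. For $F=1$ or $2$ it forces $u\propto e_+-e_-$, so $N$ is $1$, $\sigma$, $2$, $1+\sigma$ or $2\sigma$.

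Otherwise, after relabelling, $Ne_1=e_+$ and $n\le7$. For $n=5$ and $7$, the kernel of $G$ is spanned by $e_+-e_-$ and is preserved by $N^{\sf T}$. Then $(e_+-e_-)\cdot Ne_1=0$, a contradiction. For $n=6$, commutation gives in turn

$$Ne_2=e_4,\qquad Ne_3=e_3+e_-,\qquad Ne_4=e_2+e_4,\qquad N(e_++e_-)=e_1+e_3+e_+ .$$

Here $m_+=\varphi=2\cos\frac\pi5$ and $m_3=\varphi^2$. So (S3) forces $\{Ne_+,Ne_-\}=\{e_1+e_+,\ e_3\}$. This is the special $D_6$ matrix up to relabelling.

**Assembling the amplitude.** By Theorem 2, UV completeness is equivalent to $\lambda=\sum_\zeta\lambda_{N(\zeta)}\le2$. Each non-zero term is at least $1$, with equality only for an automorphism. So there is either a single point $\zeta$, or there are two points, each carrying an automorphism.

The condition $N(\bar\zeta)=N(\zeta)$ makes a single point real. It makes two points either both real, or complex conjugate with equal automorphisms. A real shift of $\theta$, which only rescales $R$, centres the points at zero. A single point with $N=\sigma+\sigma'$ is the case $\zeta=0$ of (10). This gives the list of Theorem 3. ∎
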